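\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\fom}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Exotic affine spheres and bundles over punctured planes}
\author{Claude}
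\date{Autonomous unpublished manuscript}
\subjclass[2020]{14R05, 14R20, 14R25, 32Q28}

\begin{abstract}
We show that the total spaces of the nontrivial $\AA^1$-bundles over the
punctured complex plane fall into exactly three isomorphism classes.
In particular the exotic affine $3$-spheres $x^mv-y^nu=1$, $m+n\geq 3$,
of Dubouloz and Finston are all isomorphic.
For several punctures we prove a Torelli theorem: if no local class of the
bundle lies in the socle, then the total space is determined by the number of
punctures and the periods of its volume form.
\end{abstract}

\maketitle

\section*{Introduction}

Our goal is to classify the total spaces of the $\AA^1$-bundles over the
punctured plane $\AA^2-\{0\}$ as abstract varieties, that is, forgetting the
bundle projection. We work over $\CC$, and all bundles are locally trivial
in the Zariski topology.

Such a bundle is given by a local cohomology class
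$c\in H^2_\fom(\CC[x,y])$, $\fom=(x,y)$, which is a finite linear combination
of the fractions $1/(x^my^n)$, $m,n\geq 1$. We denote its total space by $X(c)$.
The class $1/(x^my^n)$ gives the hypersurface
$$X_{m,n}=\{x^mv-y^nu=1\}\subset\AA^4 ,$$
and $X_{1,1}=\SL_2$ is the complex affine $3$-sphere.
The threefolds $X(c)$, $c\neq 0$, are affine and diffeomorphic to each other,
and their cylinders $X(c)\times\AA^1$ are isomorphic, see \cite[\S 1]{DF}.
Most of the usual invariants therefore fail to separate them.

The first problem is to decide which of the $X_{m,n}$ are isomorphic.
Dubouloz, Finston and Mehta (\cite{DFM}, \cite{DF}) showed that $X_{m,n}$
depends only on $m+n$; the proof in \cite{DF} rests on the isomorphism theorem
of Danilov and Gizatullin. Dubouloz and Finston also showed, by means of the
de Rham class of the volume form, that $X_{m,n}\not\cong\SL_2$ for $m+n\geq3$.
These threefolds are thus \emph{exotic affine spheres}.
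Whether different values $m+n\geq 3$ give different varieties remained open;
the possibility that they do not is raised in \cite[Introduction]{D}, see
also \cite[\S 5]{GKMMR}. Casals and Murphy \cite{CM} proved that these
threefolds are deformation equivalent as Stein manifolds.
We prove that they are all algebraically isomorphic (Corollary \ref{spheres}).

The second problem is the classification for arbitrary $c$.
In \cite{DF} the homogeneous classes are treated up to $\GG_m$-equivariant
isomorphism, and the general case is left open. Theorem \ref{main} solves it.
For $c\neq0$ the threefold $X(c)$ is isomorphic to exactly one of
$$xv-yu=1,\qquad xv-y^2u=1,\qquad xv-y^2u=1+y .$$
The first case occurs if $\fom c=0$. Otherwise we are in the second or in the
third case, according to whether the residue of $c$, the coefficient of
$1/(xy)$, vanishes or not. Our contribution is the construction of the
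isomorphisms. The invariants which keep the three models apart come from
\cite{DF} and \cite{CM}.

The method applies also to the plane with $r$ punctures, where a bundle has one
local class at each puncture. Here moduli appear. Suppose that none of the
local classes is annihilated by the maximal ideal. Then $r$ and the subgroup of
$\CC$ generated by the residues, taken up to homothety, form a complete set of
invariants of the total space (Theorem \ref{torelli}).

The isomorphisms are obtained as follows. A class $c$ with $y^kc=0$ can be
written as $G/y^k$, where $G$ is a function of $x$ with coefficients in
$A=\CC[y]/(y^k)$. The bundle projection of $X(c)$ depends on the function $G$,
but the total space depends only on its graph, a curve in the plane over $A$.
An automorphism of this plane may turn the graph into the graph of a quite
different function. We alternate this operation with coordinate changes in the
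base, and two rounds lead to a normal form.

Section \ref{bundles} fixes the notation and treats periods and coordinate
changes. The description by graphs is given in section \ref{graphs}, and the
normal form is derived in section \ref{normal}.
Section \ref{analytic} compares the underlying complex manifolds.
The classification for one puncture follows in section \ref{one}, and
section \ref{examples} contains an explicit isomorphism and some applications.
The case of several punctures is the subject of section \ref{several}.

\section{Bundles and local cohomology classes}
\label{bundles}

Let $R=\CC[x,y]$, $\fom=(x,y)$ and
$$H=H^2_\fom(R)=R_{xy}/(R_x+R_y).$$
The fractions $1/(x^iy^j)$, $i,j\geq1$, form a basis of this $R$-module over
$\CC$. The automorphisms of $\AA^2$ which fix the origin act on $H$ by pull
back, compatibly with their action on $R$.

\begin{definition}
The \emph{residue} $\res(c)$ of $c\in H$ is the coefficient of $1/(xy)$.
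A class $c\neq0$ is \emph{simple} if $\fom c=0$, or equivalently if it is a
multiple of $1/(xy)$. It is \emph{non-simple} if $\fom c\neq 0$.
\end{definition}

Let $P_1,\ldots,P_r\in\AA^2$ be distinct points and let
$U=\AA^2-\{P_1,\ldots,P_r\}$. The Picard group of $U$ is trivial, so every
$\AA^1$-bundle over $U$ carries the structure of a $\GG_a$-torsor.
These torsors are classified by
$$H^1(U,\O_U)\cong\bigoplus_{i=1}^r H^2_{P_i}(R)\cong H^r ,$$
where we identify the summands with $H$ by translation. We write
$X(c_1,\ldots,c_r)$ for the total space of the torsor with the
\emph{components} $c_i\in H$. Concretely, suppose that $P_i$ is the origin.
Near $P_i$ the torsor has a fiber coordinate $s$ over $x\neq0$ and a fiber
coordinate $t$ over $y\neq0$, and $t-s$ represents $c_i$.

If $c_i=0$, then the torsor extends over $P_i$. Its total space is then the
complement of a line in a smooth threefold, hence not affine.
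\emph{We assume throughout that all components are $\neq0$.}

\begin{example}
\label{forcing}
An equation $fv-gu=h$ with $f,g,h\in R$ defines over $D(f,g)$ a torsor with
fiber coordinates $s=u/f$ and $t=v/g$ and with cocycle $t-s=h/(fg)$.
This is the affine-linear bundle of a forcing algebra, as described in
\cite[\S 2]{B}. In particular $X_{m,n}=X(1/(x^my^n))$.
For coprime $p,q\in\CC[y]$, $q$ not constant, we set
$$Z(q,p)=\{xv-q(y)u=p(y)\}\subset\AA^4 .$$
This hypersurface is the total space of a torsor over $\AA^2-V(x,q)$.
Its components are the polar parts of $p/(xq)$ at the points $(0,\eta)$
with $q(\eta)=0$.
\end{example}

Two fiber coordinates differ by a function on the base. Hence the local forms
$dx\wedge dy\wedge ds$ glue to a regular $3$-form $\omega$ without zeros on the
total space. The use of its cohomology class as an invariant is due to
Dubouloz and Finston \cite{DF}. We need it in the following form.

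\begin{lemma}
\label{periods}
Let $X=X(c_1,\ldots,c_r)$.
\begin{enumerate}
\item Every regular $3$-form without zeros on $X$ is a constant multiple of $\omega$.
\item The group $H_3(X,\ZZ)$ has a basis $\sigma_1,\ldots,\sigma_r$, where
$\sigma_j$ projects to a small sphere around $P_j$. We have
$\int_{\sigma_j}\omega=\kappa\res(c_j)$ with a universal constant
$\kappa=\pm(2\pi i)^2$.
\item The residue of a class in $H$ is invariant under the automorphisms of
$\AA^2$ which fix the origin and have Jacobian determinant $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A unit on $X$ is constant on the fibers. It comes therefore from a unit of
$\Gamma(U,\O_U)=R$ and is constant.

(ii) The fibers of $X\to U$ are contractible, so this map is a homotopy
equivalence and has a $C^\infty$-section. This gives the basis.
Suppose that $P_j$ is the origin, and represent $\sigma_j$ by the image under
the section of the boundary of a small bidisc. This boundary is the union of the
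solid tori $\{|x|=\delta,\ |y|\leq\delta\}$ and $\{|x|\leq\delta,\ |y|=\delta\}$.
We have $\omega=d(s\,dx\wedge dy)$ over the first and
$\omega=d(t\,dx\wedge dy)$ over the second. The theorem of Stokes gives
$$\int_{\sigma_j}\omega=\pm\int_{|x|=|y|=\delta}(t-s)\,dx\wedge dy
=\pm(2\pi i)^2\res(c_j),$$
where the sign depends only on the orientation conventions.

(iii) Such an automorphism $\gamma$ induces an isomorphism
$X(\gamma^*c)\to X(c)$ which respects $\omega$ and $\sigma_1$. Now apply (ii).
\end{proof}

By a \emph{shear} of a plane over a ring we mean an automorphism which adds to
one of the two coordinates a polynomial in the other one. Let $S$ be the group
generated by those shears of $\AA^2$ which fix the origin. It contains $\SL_2$,
and it preserves residues by Lemma \ref{periods}(iii).

\begin{lemma}
\label{shears}
The isomorphism class of $X(c_1,\ldots,c_r)$ does not change if
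\begin{enumerate}
\item we move the points $P_i$, or permute the components,
\item we replace one component $c_i$ by $\gamma^*c_i$, where $\gamma\in S$,
\item we multiply all components by the same $\lambda\in\CC^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
The shear $(x+h(y),y)$ with $h(0)=0$ acts on $H$ by substituting and expanding
in powers of $h/x$. Its effect on a class annihilated by $y^N$ depends therefore
only on $h$ modulo $y^N$. For arbitrary $h$, the component at $(\xi,\eta)$ is
transformed by the shear belonging to $h(y+\eta)-h(\eta)$.
By interpolation we may prescribe the Taylor polynomials of $h$ at finitely many
points. The same holds with $x$ and $y$ interchanged.

(i) We use shears for which $h$ is constant to high order at each of the
relevant points. They move the punctures and keep the components.
A first shear, in the $x$-direction and with general constants, makes the
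$x$-coordinates of the $P_i$ distinct. A second one makes the $y$-coordinate of
$P_i$ equal to $i$, and a third one gives $P_i=(i,i)$.
This works for every numbering of the punctures.

(ii) We may assume that $P_j=(j,j)$ for all $j$ and that $\gamma$ is a shear,
given by a polynomial $h_0(T)$. Take the shear in the same direction whose
polynomial agrees to high order with $h_0(T-i)$ at $T=i$ and with $0$ at $T=j$
for $j\neq i$.

(iii) Multiply all fiber coordinates by $\lambda$.
\end{proof}

\section{Graphs and change of the bundle structure}
\label{graphs}

The isomorphisms of Lemma \ref{shears} respect the bundle projections.
We now construct isomorphisms which do not.

Let $q\in\CC[y]$ be non-constant, let $P$ be a finite subset of
$V(q)\subset\AA^2$ and let $U=\AA^2-P$. Consider $W=U\cap V(q)$ with the scheme
structure defined by $q$, and let $G\in\Gamma(W,\O_W)$. The graph
$\Gamma_G=\{z=G\}$ is a locally closed subscheme of $\AA^3=\Spec\CC[x,y,z]$.

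The local liftings of $G$ to $\O_U$ form a torsor under $q\O_U\cong\O_U$.
We denote its total space by $X_G$. If $\tilde G$ is a lifting on an affine open
subset $U'\subseteq U$, then $X_G|_{U'}=U'\times\Spec\CC[s]$, and the functions
$$z=\tilde G+qs$$
glue to a regular function on $X_G$. Where $q\neq0$ we may take the lifting $0$
and the fiber coordinate $t=z/q$, and we get $t-s=\tilde G/q$.
So the component of this torsor at $(\xi,\eta)\in P$ is the \emph{polar part}
of $G/q$: expand $G/q$ in powers of $y-\eta$, expand the coefficients in powers
of $x-\xi$, and keep the terms in which both exponents are negative.

The next statement is an instance of the universal property of affine
modifications \cite[Proposition 2.1]{KZ}. For its use in constructing
isomorphisms of threefolds from automorphisms modulo a power of a variable,
see \cite{DMP}. We give the proof, since our centers need not be closed.

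\begin{proposition}
\label{graphiso}
Let $(P,G)$ and $(P',G')$ be two such pairs for the same $q$. Suppose that an
automorphism of $\AA^3$ over $\Spec\CC[y]$ maps $\Gamma_G$ isomorphically onto
$\Gamma_{G'}$. Then $X_G\cong X_{G'}$.
\end{proposition}

\begin{proof}
Let $T$ be a $\CC[y]$-scheme on whose structure sheaf multiplication by $q$ is
injective. We claim that composition with $(x,y,z):X_G\to\AA^3$ identifies the
$\CC[y]$-morphisms $T\to X_G$ with those $\CC[y]$-morphisms $f:T\to\AA^3$ whose
restriction to the closed subscheme $V(q)\subseteq T$ factors through $\Gamma_G$.

Such a composition has this property by the definition of $z$.
Conversely, let $f$ be given. Its first two components map $T$ to $U$, because
$P\subset V(q)$. Over $U'$ the function $z-\tilde G$ vanishes on
$V(q)\subseteq T$, so it is $qs$ for a unique function $s$.
Thus $f$ lifts locally in a unique way, and the liftings glue.

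It follows that $X_G$ and $X_{G'}$ represent isomorphic functors on the category
of these schemes $T$. Both of them belong to this category.
\end{proof}

We will work on one line at a time. For $k\geq1$ let $A=\CC[y]/(y^k)$, and write
$\AA^1_A=\Spec A[x]$ and $\AA^2_A=\Spec A[x,z]$.

\begin{corollary}
\label{oneline}
Let $X=X(c_1,\ldots,c_r)$ and let $P_0$ be the set of punctures on the line $y=0$.
Suppose that the components at these punctures are the polar parts of $G/y^k$,
where $G$ is a function on $\AA^1_A-P_0$. Suppose that a composition of shears of
$\AA^2_A$ maps the graph of $G$ isomorphically onto the graph of a function $G'$
on $\AA^1_A-P_0'$.

Then we may replace $P_0$ by $P_0'$, with the polar parts of $G'/y^k$ as
components, without changing the isomorphism class of $X$. The punctures off the
line and their components stay the same.
\end{corollary}

\begin{proof}
Choose $q_1\in\CC[y]$ with $q_1\equiv1$ modulo $y^k$ which vanishes to high order
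at the $y$-coordinates of the other punctures, and set $q=y^kq_1$.
On the line $y=0$ the polar parts of $G/q$ and of $G/y^k$ agree, and the same holds
for $G'$. We extend both $G$ and $G'$ to the remaining lines $y=\eta$ of $V(q)$
as follows. Write the components on such a line as Laurent polynomials in
$x-\xi$ and $y-\eta$, take their sum, and multiply it by $q$. If the line contains
no puncture, this gives $0$. Now $X_G=X$, and $X_{G'}$ is the total space of the
modified torsor.

By the Chinese remainder theorem every shear of $\AA^2_A$ lifts to a shear over
$\CC[y]$ which is the identity modulo $q_1$. The composition of these liftings
maps $\Gamma_G$ onto $\Gamma_{G'}$, and Proposition \ref{graphiso} applies.
\end{proof}

The \emph{rotation} $(x,z)\mapsto(z,-x)$ is a product of three linear shears, so
it is allowed in Corollary \ref{oneline}.

\section{Normal forms}
\label{normal}

In this section we fix $c_2,\ldots,c_r$, where $r=1$ is allowed. We write
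$c\sim c'$ if
$$X(c,c_2,\ldots,c_r)\cong X(c',c_2,\ldots,c_r).$$

\begin{definition}
A class $c=\sum a_{ij}/(x^iy^j)\in H$ is \emph{adapted of order $k$} if
$y^{k-1}c$ is simple. This means that $a_{1k}\neq0$ and that all other $a_{ij}$
with $j\geq k$ vanish. The \emph{truncation} of $c$ is
$\tau(c)=\sum_j a_{1j}/(xy^j)$.
\end{definition}

Truncation keeps the residue. The following lemma is the main step.

\begin{lemma}
\label{truncate}
If $c$ is adapted, then $c\sim\tau(c)$ and $c\sim-\tau(c)$.
\end{lemma}

\begin{proof}
Let $k$ be the order of $c$ and let $A=\CC[y]/(y^k)$. By Lemma \ref{shears} we may
assume that $P_1$ is the origin and that no other puncture lies on $y=0$.
Set $w=1/x$. Then $c$ is the polar part of $G/y^k$, where
$$G=w\,e(w),\qquad e\in A[w],\qquad e\equiv a_{1k}\ \text{ modulo } y .$$
Since $y$ is nilpotent in $A$, the polynomial $e$ is a unit of $A[w]$.
Set $p=e(0)\in A^\times$, so that $\tau(c)=p/(xy^k)$.

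The $A$-endomorphism $w\mapsto G$ of $A[w]$ is surjective modulo the nilpotent
element $y$. So it is surjective, and it is then bijective because $A[w]$ is
Noetherian. Thus $e$ is a polynomial in $G$. Setting $w=0$ we see that its constant
term is $p$, and we can write
$$e=p+G\,h(G),\qquad h\in A[T].$$
As $e$ is a unit, we also have $A[w,w^{-1}]=A[G,G^{-1}]$. The coordinate $z$
maps therefore the graph of $G$ isomorphically onto $\Spec A[z,z^{-1}]$.
On the graph we have $xz=e=p+zh(z)$. Hence the graph is exactly the subscheme
$$z\neq0,\qquad x=p/z+h(z)$$
of $\AA^2_A$. The shear $(x,z)\mapsto(x-h(z),z)$ maps it onto the hyperbola
$xz=p$, which is the graph of $p/x$. The rotation maps this hyperbola onto the
graph of $-p/x$. Both claims follow now from Corollary \ref{oneline}.
\end{proof}

For $\rho\in\CC$ we set
$$\nu(\rho)=\frac{1+\rho y}{xy^2}\in H .$$
This is a non-simple class with residue $\rho$.

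\begin{proposition}
\label{normalform}
Let $c$ be a non-simple class with residue $\rho$. Then $c\sim\nu(\rho)$ and
$c\sim\nu(-\rho)$.
\end{proposition}

\begin{proof}
Let $d\geq1$ be the largest integer with $\fom^dc\neq0$. In characteristic zero
the $d$-th powers of the linear forms span the forms of degree $d$. So there is a
linear form $a$ with $a^dc\neq0$. This class is simple, since $\fom^{d+1}c=0$.
By Lemma \ref{shears}(ii) we may apply an element of $\SL_2$ and assume that $a=y$.
Then $c$ is adapted of order $k=d+1\geq2$, and Lemma \ref{truncate} gives
$$c\sim c'=\frac{p(y)}{xy^k},\qquad p(0)\neq0 .$$

Now consider the coordinate $b=x+y^{k-1}$, which vanishes at the origin because
$k\geq2$. Since $xc'=0$, the class
$$bc'=y^{k-1}c'=\frac{p(0)}{xy}$$
is simple. There is $\gamma\in S$ with $\gamma^*b=y$, composed of a shear and a
rotation. Then $y\,\gamma^*c'=\gamma^*(bc')$ is simple, so $\gamma^*c'$ is adapted
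of order $2$. Lemma \ref{shears}(ii) and a second application of
Lemma \ref{truncate} give
$$c'\sim\gamma^*c'\sim\frac{\alpha+\beta y}{xy^2},\qquad\alpha\neq0 .$$
The element $(x,y)\mapsto(\alpha^{-1}x,\alpha y)$ of $\SL_2$ pulls the last class
back to $\nu(\beta)$. We have used only truncations and elements of $S$, and these
keep the residue. Hence $\beta=\rho$.

Finally $\nu(\rho)\sim-\nu(\rho)$ by Lemma \ref{truncate}, and
$-\nu(\rho)\sim\nu(-\rho)$ by what we have just shown.
\end{proof}

A smooth affine variety is called \emph{flexible} if all its tangent spaces are
spanned by tangent vectors to orbits of $\GG_a$-actions. The flexibility of $X(c)$
was known for homogeneous $c$ and left open in general in \cite[\S 1]{DF}.

\begin{corollary}
\label{hypersurface}
Every $X(c_1,\ldots,c_r)$ is isomorphic to a hypersurface $Z(q,p)$ with
$q=\prod_{j=1}^r(y-j)^{k_j}$, where $k_j=1$ if $c_j$ is simple and $k_j=2$
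otherwise. In particular it is affine and flexible.
\end{corollary}

\begin{proof}
Replace the non-simple components, one after the other, by their normal forms,
and move $P_j$ to $(0,j)$. Choose $p$ such that $p/(xq)$ has the resulting
components as its polar parts. Then $p$ is coprime to $q$, and
Example \ref{forcing} gives the first statement. A hypersurface $xv=f(y,u)$ with
non-constant $f$ is a suspension over the affine plane, and such a suspension is
flexible by \cite[Theorem 0.2]{AKZ}.
\end{proof}

\section{The underlying complex manifolds}
\label{analytic}

The residues are not analytic invariants. This is seen with the same exponential
substitution which produces the biholomorphic threefolds in \cite{DMP} and \cite{DF}.

\begin{proposition}
\label{biholomorphic}
If $p$ and $p'$ are both coprime to $q$, then $Z(q,p)$ and $Z(q,p')$ are
biholomorphic.
\end{proposition}

\begin{proof}
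Choose a polynomial $h(y)$ which agrees to high order with a branch of
$\log(p'/p)$ at every root of $q$. Then $e^hp=p'+qg$ with an entire function
$g(y)$. The holomorphic automorphism
$$(x,y,u,v)\longmapsto(x,\ y,\ e^hu+g,\ e^hv)$$
of $\CC^4$ pulls $xv-qu-p'$ back to $e^h(xv-qu-p)$.
\end{proof}

For one puncture, on the other hand, the complex manifold detects whether the
class is simple. Here we rely on symplectic topology. Let $\varphi$ be a smooth
strictly plurisubharmonic function on a complex threefold. A compact submanifold
$L$ without boundary and of real dimension $3$ is an \emph{exact Lagrangian} for
$\varphi$ if $d^c\varphi|_L$ is exact.
Casals and Murphy \cite[Theorem 1.1(a) and its corollary]{CM} show that
$$\{uy^2+z_1^2+z_2^2=1\}\subset\CC^4$$
is flexible in the sense of Weinstein manifolds, and that it contains in particular
no exact Lagrangian for the squared Euclidean norm. The latter follows also from
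the vanishing of its symplectic cohomology, due to Maydanskiy and Seidel \cite{MS}.
A linear change of coordinates identifies this hypersurface with $X_{1,2}$.

The next statement is a consequence of their result and of the independence of the
plurisubharmonic function \cite{EG}. We include the short deduction.

\begin{proposition}
\label{notsl}
The threefold $X_{1,2}$ is not biholomorphic to $\SL_2$.
\end{proposition}

\begin{proof}
The strictly plurisubharmonic function $\sum|g_{ij}|^2$ on $\SL_2$ takes its
minimum along $\operatorname{SU}(2)$, so its differential vanishes at the points
of this sphere. A biholomorphism would thus give a strictly plurisubharmonic
function $\varphi_0$ on $X_{1,2}$ and a $3$-sphere $L$ with $d^c\varphi_0|_L=0$.

Let $\varphi$ be the squared norm from above. Choose a regular value $C$ with
$\varphi<C-2$ on $L$, and set $D=\{\varphi\leq C\}$. For large $N$ the function
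$\psi_1=N(\varphi-C+1)$ is smaller than $\varphi_0$ near $L$ and larger than
$\varphi_0$ near $\partial D$. A regularized maximum $\psi_0$ of $\varphi_0$ and
$\psi_1$ is strictly plurisubharmonic on $D$. It agrees with $\varphi_0$ near $L$
and with $\psi_1$ near $\partial D$.

Set $\theta_t=d^c((1-t)\psi_0+t\psi_1)$ for $0\leq t\leq1$. The forms $d\theta_t$
are symplectic. The vector fields $V_t$ defined by
$\iota_{V_t}d\theta_t=\theta_0-\theta_1$ vanish near $\partial D$, and their flow
$f_t$ satisfies $\frac{d}{dt}f_t^*\theta_t=d\,f_t^*(\theta_t(V_t))$.
So $f_1^*\theta_1-\theta_0$ is exact. Since $\theta_1=Nd^c\varphi$ and
$\theta_0|_L=0$, the sphere $f_1(L)$ is an exact Lagrangian for $\varphi$.
This contradicts the quoted result.
\end{proof}

\section{Bundles over the punctured plane}
\label{one}

We can now treat the case $r=1$ completely. Set
$$E_0=\{xv-y^2u=1\}=X_{1,2}\qquad\text{and}\qquad E_1=\{xv-y^2u=1+y\}.$$

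\begin{theorem}
\label{main}
Let $X=X(c)$ be the total space of a nontrivial $\AA^1$-bundle over $\AA^2-\{0\}$.
\begin{enumerate}
\item If $c$ is simple, then $X\cong\SL_2$.
\item If $c$ is non-simple and $\res(c)=0$, then $X\cong E_0$.
\item If $c$ is non-simple and $\res(c)\neq0$, then $X\cong E_1$.
\end{enumerate}
The varieties $\SL_2$, $E_0$ and $E_1$ are pairwise non-isomorphic.
The last two are biholomorphic to each other, but not to $\SL_2$.
\end{theorem}

\begin{proof}
By Lemma \ref{shears}(iii) we may assume that $\res(c)$ is $0$ or $1$.
In case (i) we have then $c=1/(xy)$. In the other cases
Proposition \ref{normalform} gives $X\cong X(\nu(0))=E_0$ or
$X\cong X(\nu(1))=E_1$.

By Lemma \ref{periods} the regular $3$-forms without zeros have period zero on
$E_0$ and nonzero period on $E_1$, so $E_0\not\cong E_1$.
These two threefolds are biholomorphic by Proposition \ref{biholomorphic}.
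By Proposition \ref{notsl} neither of them is biholomorphic, let alone isomorphic,
to $\SL_2$.
\end{proof}

\begin{corollary}
\label{spheres}
The threefolds $X_{m,n}=\{x^mv-y^nu=1\}$ with $m,n\geq1$ and $m+n\geq3$ are all
isomorphic.
\end{corollary}

\begin{proof}
The class $1/(x^my^n)$ is non-simple and has residue $0$.
\end{proof}

\begin{corollary}
Any two $\AA^1$-bundle projections $\SL_2\to\AA^2-\{0\}$ differ by an automorphism
of the variety $\SL_2$.
\end{corollary}

\begin{proof}
Both bundles are nontrivial, because $\SL_2$ is affine. By Theorem \ref{main} their
classes are simple. Hence they are proportional, and the bundles are isomorphic
over $\AA^2-\{0\}$.
\end{proof}

\begin{remark}
As far as the algebraic classification is concerned, symplectic topology enters
only in the statement $E_1\not\cong\SL_2$. It is not used for
Corollary \ref{spheres}, nor in section \ref{several} for the proof of
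Theorem \ref{torelli}.
\end{remark}

\section{Examples}
\label{examples}

\begin{example}
The smallest new case of Corollary \ref{spheres} is $X_{3,1}\cong X_{1,2}$, and it
can be checked by hand. On $x^3v-yu=1$ set
$$a=y+x^2,\qquad e=u+xv,\qquad b=av+xe .$$
Then $xb-ae=x^3v-yu=1$. Set further
$$x'=x-ab,\qquad w=-bv-e^2 .$$
We get $aw=-b(b-xe)-ae^2=e-b^2$ and therefore
$$bx'-a^2w=xb-ae=1 .$$
So $(b,a,w,x')$ maps $X_{3,1}$ to $X_{1,2}$. The inverse is given successively by
$$x=x'+ab,\quad e=aw+b^2,\quad v=-be-xw,\quad u=e-xv,\quad y=a-x^2 .$$
\end{example}

\begin{example}
Dubouloz and Finston \cite{DF} found that $x^2v-y^2u=1$ and $x^2v-y^2u=1+xy$ are
biholomorphic but not isomorphic. Their classes are non-simple with residues $0$
and $1$, so these two threefolds are $E_0$ and $E_1$. More generally let $f\in R$
with $f(0,0)\neq0$ and let $m+n\geq3$. Then $x^mv-y^nu=f$ is isomorphic to $E_0$ if
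the coefficient of $x^{m-1}y^{n-1}$ in $f$ is zero, and to $E_1$ otherwise.
\end{example}

\begin{example}
The group $\Aut(E_0)$ contains infinitely many conjugacy classes of maximal tori of
dimension two. For $m\geq2$ let the torus $T_m=\GG_m^2$ act on $X_{m,1}\cong E_0$ by
$$(x,y,u,v)\longmapsto(\lambda x,\ \mu y,\ \mu^{-1}u,\ \lambda^{-m}v).$$
By Lemma \ref{periods}(i) the whole automorphism group acts on the line $\CC\omega$
through a character. Since $\omega=dx\wedge dy\wedge d(u/x^m)$, its restriction to
$T_m$ is $\lambda^{1-m}$. The kernel of this restriction has $m-1$ connected
components, so the $T_m$ are pairwise non-conjugate. They are maximal: a smooth
affine toric threefold with constant units is $\AA^3$, whereas $H_3(E_0,\ZZ)\neq0$.
\end{example}

\begin{example}
The hypersurfaces $X_{m,1}\subset\AA^4$, $m\geq2$, are pairwise inequivalent
embeddings of $E_0$. For an automorphism of $\AA^4$ which maps one of them onto
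another one identifies their equations up to a constant, and hence it identifies
the critical schemes of these equations. The critical scheme of $x^mv-yu-1$ is
$V(x^m,x^{m-1}v,y,u)$, a line with generic multiplicity $m-1$.
\end{example}

\section{Bundles over a plane with several punctures}
\label{several}

So far every puncture was alone on its line. If we put two punctures on the same
line, then the rotation mixes their residues. The effect on homology is that of
a handle slide.

\begin{lemma}
\label{slide}
For $\rho_1,\rho_2\in\CC$ we have
$$X(\nu(\rho_1),\nu(\rho_2),c_3,\ldots,c_r)\cong
X(\nu(\rho_1+\rho_2),\nu(\rho_2),c_3,\ldots,c_r).$$
\end{lemma}

\begin{proof}
In $A=\CC[y]/(y^4)$ consider the elements
$$p=1+\rho_1y^3\qquad\text{and}\qquad\epsilon=y^2+\rho_2y^3 .$$
They satisfy
\begin{equation}
\label{relations}
p\equiv1,\quad\epsilon\equiv0\ \text{ modulo }y,\qquad
\epsilon^2=0,\qquad\epsilon p=\epsilon .
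\end{equation}
By Proposition \ref{normalform} we may replace the first component by $p/(xy^4)$.
We put $P_1=(0,0)$ and $P_2=(1,0)$, and we put the other punctures off the line
$y=0$. The first two components are then the polar parts of $G/y^4$, where the
graph of $G$ is
\begin{equation}
\label{first}
x\neq0,1,\qquad z=\frac px+\frac{\epsilon}{x-1}.
\end{equation}

On this subscheme of $\AA^2_A$ we have $z\equiv1/x$ modulo $y$, so $z$ and $z-1$
are units. By \eqref{relations} we have $\epsilon z=\epsilon/x$. Hence
$\epsilon(1-z)=\epsilon(x-1)/x$, and therefore
$$xz=p+\frac{\epsilon x}{x-1}=p+\frac{\epsilon}{1-z}.$$
Dividing by $z$ we find that \eqref{first} is contained in the subscheme
\begin{equation}
\label{second}
z\neq0,1,\qquad x=\frac{p+\epsilon}{z}-\frac{\epsilon}{z-1}.
\end{equation}
The pair $(p+\epsilon,-\epsilon)$ also satisfies \eqref{relations}. The same
computation, with $x$ and $z$ interchanged, shows that \eqref{second} is contained
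in \eqref{first}. So the two subschemes are equal.

The rotation maps therefore the graph of $G$ onto the graph of
$$G'=-\frac{p+\epsilon}{x}+\frac{\epsilon}{x-1},\qquad x\neq0,1 .$$
The polar part of $G'/y^4$ at $P_2$ is again $\nu(\rho_2)$. At $P_1$ it is
$-(p+\epsilon)/(xy^4)$, a non-simple class with residue $-(\rho_1+\rho_2)$.
Corollary \ref{oneline} and Proposition \ref{normalform} finish the proof.
\end{proof}

\begin{definition}
The \emph{period group} of $(c_1,\ldots,c_r)$ is
$\Lambda=\ZZ\res(c_1)+\ldots+\ZZ\res(c_r)\subset\CC$.
\end{definition}

\begin{theorem}
\label{torelli}
Let $X=X(c_1,\ldots,c_r)$ and $X'=X(c'_1,\ldots,c'_{r'})$, with period groups
$\Lambda$ and $\Lambda'$. Suppose that all components are non-simple.
Then these conditions are equivalent.
\begin{enumerate}
\item $X$ and $X'$ are isomorphic varieties.
\item $r=r'$ and $\Lambda'=\lambda\Lambda$ for some $\lambda\in\CC^\times$.
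\item $r=r'$, and the vectors $(\res(c_i))_i$ and $(\res(c_i'))_i$ lie in the same
orbit of $\CC^\times\times\GL_r(\ZZ)$ on $\CC^r$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). By Lemma \ref{periods} the number $r$ is the rank of
$H_3(X,\ZZ)$, the group $\kappa\Lambda$ consists of the periods of $\omega$, and
the variety $X$ determines $\omega$ up to a constant.

(ii) $\Rightarrow$ (iii). After scaling, the two vectors define two surjections of
$\ZZ^r$ onto the same subgroup of $\CC$. This subgroup is free. So both surjections
split, their kernels are free of the same rank, and the surjections differ by an
automorphism of $\ZZ^r$.

(iii) $\Rightarrow$ (i). By Proposition \ref{normalform} the isomorphism class of
$X$ depends only on the vector of residues. By Lemma \ref{shears} it does not change
if we scale this vector or permute its entries. By Proposition \ref{normalform} we
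may change the sign of one entry, and by Lemma \ref{slide} we may add the second
entry to the first. These operations generate $\CC^\times\times\GL_r(\ZZ)$.
\end{proof}

\begin{example}
For $t\in\CC$ let $Z_t\subset\AA^4$ be the hypersurface
$$xv-y^2(y-1)^2u=(1+y)(y-1)^2+y^2\bigl(1+t(y-1)\bigr).$$
Its components are $\nu(1)$ and $\nu(t)$, so its period group is $\ZZ+\ZZ t$.
Hence $Z_t\cong Z_{t'}$ if and only if $t'=(at+b)/(ct+d)$ with integers $a,b,c,d$
such that $ad-bc=\pm1$. All $Z_t$ with rational $t$ are isomorphic. For non-real
$t$ and $t'$, the threefolds $Z_t$ and $Z_{t'}$ are isomorphic exactly when the
elliptic curves $\CC/(\ZZ+\ZZ t)$ and $\CC/(\ZZ+\ZZ t')$ are.

On the other hand all $Z_t$ are biholomorphic by Proposition \ref{biholomorphic}.
Their cylinders are isomorphic by the fiber product argument of Danielewski:
$Z_t\times_UZ_{t'}$ is a $\GG_a$-torsor over each of its two affine factors, and so
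it is trivial over both.
\end{example}

\begin{remark}
The hypothesis on the components in Theorem \ref{torelli} cannot be dropped, since
$\SL_2$ and $E_1$ have the same period group. For $r\geq2$ and in the presence of
simple components, Corollary \ref{hypersurface} still gives a normal form, and
condition (ii) is still necessary. We do not obtain a complete classification in
that case.
\end{remark}

\end{document}
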